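\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\maC}{\mathcal C}
\newcommand{\maD}{\mathcal D}
\newcommand{\maH}{\mathcal H}
\newcommand{\maO}{\mathcal O}
\newcommand{\maR}{\mathcal R}
\newcommand{\maS}{\mathcal S}
\newcommand{\mfA}{\mathfrak A}
\newcommand{\mfJ}{\mathfrak J}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
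\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fredholm conditions and collapse]{Fredholm conditions for invariant operators on manifolds with bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold whose curvature is bounded together with its derivatives, with no assumption on the injectivity radius. Let $G$ be a unimodular Lie group, possibly trivial, that acts properly and isometrically on $M$, let $\alpha$ be a finite dimensional unitary representation of $G$, and let $P$ be an invariant pseudodifferential operator with uniform symbol estimates. Assuming that $M/G$ has Yu's property A, we prove that $P$ is Fredholm on the $\alpha$-isotypical component exactly when it is \emph{$\alpha$-elliptic} and all its \emph{limit operators} are invertible. The limit operators act on collapsed Gromov--Hausdorff limits of the frame bundle. The ellipticity condition is given by the closed groups of Euclidean motions obtained by blowing up the action. For compact $M$ and $G$ one recovers the Fredholm criterion of Baldare, C\^ome, and Nistor. In general the condition has an arithmetic part, and it does not follow from uniform transversal ellipticity.
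\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $M$ is a complete Riemannian manifold of dimension $n$, not necessarily connected, and $E_0,E_1\to M$ are hermitian bundles with metric connections. They are assumed to have \emph{bounded curvature}: the curvature tensors of $TM$, $E_0$, and $E_1$ are bounded together with all their covariant derivatives. Nothing is assumed about the injectivity radius, so $M$ may collapse at infinity in an arbitrary way. A unimodular Lie group $G$ acts properly on $M$, and acts on the bundles $E_i$, preserving the metrics and connections. The orbit space $X:=M/G$ may be singular and non-compact.

Given a finite dimensional unitary representation $\alpha$ of $G$, we let $H^s(M;E_i)_\alpha$ be the Sobolev space of invariant sections of $E_i\otimes\alpha^*$, with norms computed by integration over $X$. (If $G$ is compact and $\alpha$ is irreducible, the $\alpha$-isotypical component of $H^s(M;E_i)$ is a sum of $\dim\alpha$ copies of this space.) Let $P\in\psi^m(M;E_0,E_1)^G$ be an invariant operator in the uniform calculus of Section \ref{ssec.op}, for instance an invariant differential operator $\sum a_k\nabla^k$ whose coefficients are bounded with all their derivatives. It defines a bounded map
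\begin{equation}\label{eq.pi}
 \pi_\alpha(P): H^s(M;E_0)_\alpha\to H^{s-m}(M;E_1)_\alpha .
\end{equation}
The purpose of this paper is to decide when this map is Fredholm. For compact $M$, this was done in \cite{BCLN} for finite groups and in \cite{BCN} for compact Lie groups.

The statement needs some notation. We replace $E_i$ with $E_i\otimes\alpha^*$ once and for all. Let $V=V_0\oplus V_1$ be the typical fiber of $E:=E_0\oplus E_1$, and set
\[
 K:=O(n)\times U(V_0)\times U(V_1),\qquad \EE:=\RR^n\rtimes K .
\]
Let $F\to M$ be the principal $K$-bundle of orthonormal frames of $TM$, $E_0$, and $E_1$, and let $N:=F/G$. The invariant sections of $E$ are the functions $u:N\to V$ with $u(pk)=k^{-1}u(p)$. For $y\in\RR^n$, we let $p\cdot y$ be the parallel transport of the frame $p$, for unit time, along the geodesic with initial velocity $p(y)$. We also put $p\cdot(y,k):=(p\cdot y)k$. For $\lambda\ge1$, we give $N$ the metric
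\begin{equation}\label{eq.metric}
 d_\lambda(p,q):=\inf\big(\lambda\operatorname{length}(\gamma)+\|k-1\|\big)\in[0,\infty].
\end{equation}
The infimum is over the paths $\gamma$ in $M$ and the $k\in K$ such that parallel transport along $\gamma$, followed by $k$, takes a representative of $p$ to a representative of $q$.

We fix a free ultrafilter on $\NN$ and write $\lim$ for limits along it. To a sequence $\omega=(p_j,\lambda_j)_{j\in\NN}$ in $N\times[1,\infty)$ we associate the ultralimit $(N_\omega,o)$ of the pointed spaces $(N,d_{\lambda_j},p_j)$. It is the pointed Gromov--Hausdorff limit of a subsequence. For $q=\lim q_j\in N_\omega$, we set $q\cdot(y,k):=\lim q_j\cdot(y/\lambda_j,k)$. Two kinds of sequences will be used.

We call $\omega$ a \emph{tangent sequence} if $\lambda_j\to\infty$. In that case $\EE$ acts transitively on $N_\omega$, and the stabilizer $L_\omega\subset\EE$ of $o$ is called a \emph{tangent group}. For a closed subgroup $L\subset\EE$ and $\xi\in\RR^n$, let
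\begin{equation}\label{eq.V}
 V(L,\xi):=\big\{v\in V \ \big|\ e^{-i\la k_l\xi,\,b_l\ra}k_lv\to v
 \text{ whenever } (b_l,k_l)\in L \text{ and } k_l\xi\to\xi\big\}.
\end{equation}
Thus $v\in V(L,\xi)$ if the elements of $L$ that almost fix $\xi$ almost fix the plane wave $v\,e^{i\la\xi,y\ra}$. This space splits as $V_0(L,\xi)\oplus V_1(L,\xi)$. We regard the principal symbol of $P$ as a function $\sigma_m(P)(p,\xi)\in\Hom(V_0,V_1)$. Its limit along $\omega$ is $L_\omega$-equivariant, so for $\xi\ne0$ it restricts to a map
\begin{equation}\label{eq.symb}
 \sigma_m^\alpha(P)(\omega,\xi):=\lim\sigma_m(P)(p_j,\xi/|\xi|)\ :\ V_0(L_\omega,\xi)\to V_1(L_\omega,\xi).
\end{equation}

\begin{definition}\label{def.ell}
The family \eqref{eq.symb}, indexed by the tangent sequences $\omega$ and the vectors $\xi\neq0$, is the \emph{$\alpha$-principal symbol} of $P$. The operator $P$ is \emph{$\alpha$-elliptic} if all these maps are invertible, with uniformly bounded inverses.
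\end{definition}

We call $\omega$ a \emph{sequence at infinity} if $\lambda_j=1$ and $p_j$ leaves every compact subset of $N$. In that case $N_\omega$ is a smooth $K$-manifold, in general of lower dimension than $N$, and it carries a smooth measure $\mu_\omega$. The coefficients of $P$ converge to those of a \emph{limit operator} $P_\omega$. It acts between Sobolev spaces $\maH^s_\omega(E_i)$ of $K$-equivariant functions $N_\omega\to V_i$, see Section \ref{ssec.lim}. If $P$ is a differential operator, then $P_\omega$ is the restriction of a $K$-invariant differential operator on $N_\omega$ to an isotypical component.

Finally, $X$ has \emph{property A} if for every $\epsilon>0$ there are countably many real functions $\varphi_i$ on $X$, with supports of uniformly bounded diameter, such that
\begin{equation}\label{eq.A}
 \sum_i\varphi_i^2=1\quad\text{and}\quad \sum_i|\varphi_i(x)-\varphi_i(x')|^2\le\epsilon^2d(x,x')^2 .
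\end{equation}
This is Yu's property A for a net in $X$ \cite{NowakYu, Yu}. It depends only on the large scale geometry of $X$. It holds, for instance, if $X$ has finite asymptotic dimension, or if a net in $X$ has uniformly subexponential growth. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $m,s\in\RR$ and $P\in\psi^m(M;E_0,E_1)^G$, and assume that $M/G$ has property A. Then the map $\pi_\alpha(P)$ of Equation \eqref{eq.pi} is Fredholm if, and only if,
\begin{enumerate}[(i)]
\item $P$ is $\alpha$-elliptic, and
\item $P_\omega:\maH^s_\omega(E_0)\to\maH^{s-m}_\omega(E_1)$ is invertible for every sequence at infinity $\omega$.
\end{enumerate}
The two conditions are necessary even without property A.
\end{theorem}

No bound on the inverses is required in (ii). Property A cannot be omitted (Remark \ref{rem.A}). If $M/G$ is compact, then (ii) is void, and (i) says that $\sigma_m(P)(\xi)$ is uniformly invertible on the $G_\xi$-fixed vectors, for the unit covectors $\xi$ conormal to the orbits (Proposition \ref{prop.compact}). This recovers the Fredholm criterion of \cite{BCN}. The non-compact case behaves differently. When the orbits collapse, invariant sections may oscillate along them, and Atiyah's theorem \cite{Atiyah} that transversally elliptic operators are Fredholm on isotypical components fails, even if all the spaces $\maH^s_\omega$ vanish. Example \ref{ex.cusp} gives a family $P_\beta$ of uniformly transversally elliptic operators on a manifold with cusps such that $\pi_\alpha(P_\beta)$ is Fredholm exactly when $\beta\notin\ZZ$.

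The theorem appears to be new already for the trivial group, in which case (i) is uniform ellipticity. General Fredholm criteria in terms of limit operators are known for $\ZZ^n$ \cite{LS, RRS}, for metric spaces with property A \cite{Georgescu, SW}, and for manifolds whose ends are described by Lie groupoids \cite{CNQ}. They do not provide limit operators of lower dimension, which is what collapse calls for. Collapsing ends have been studied one geometry at a time: fibered cusps in \cite{MM}, hyperbolic cusps in \cite{Bar, GBL}, pinched negative curvature in \cite{BP, Lott1, Lott2}, asymptotically flat manifolds in \cite{CL}, and ALC manifolds in \cite{FHN}. Two consequences of Theorem \ref{thm.main} are a description of the limit of the spectra under collapse without a diameter bound (Corollary \ref{cor.ess}), and a formula for the essential spectrum of a locally homogeneous space in terms of Chabauty limits (Corollary \ref{cor.chab}).

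Several ideas are borrowed. The passage to the frame bundle and to a limit measure is due to Fukaya \cite{Fukaya1, Fukaya2}. Lott \cite{Lott2} saw that the limit of Dirac type operators under a collapse with bounded diameter is a transversally elliptic operator acting on invariant sections. The reduction to the kernel of a symbol morphism follows \cite{BCLN, BCN}. The localization argument in Section \ref{ssec.inf} is that of Lindner and Seidel \cite{LS}, as adapted to property A by \v Spakula and Willett \cite{SW}. For invariant sections under non-compact groups, see also \cite{MZ}. The main new step is the calculation of the symbol algebra by means of tangent groups (Theorem \ref{thm.symb}). It takes the place of the slice theorem, which is not uniform when the orbits collapse.

\section{Background material}

We gather here the geometric and analytic tools used in the proof. Balls in $X$ are denoted $B(x,r)$, functions on $X$ are also regarded as functions on $N$, and $\la y\ra:=(1+|y|^2)^{1/2}$.

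\subsection{Charts and measures}

We fix a small $r_0>0$, depending only on the curvature bounds. For $p\in F$, the map $y\mapsto p\cdot y$ covers a local diffeomorphism from $\{|y|<100r_0\}$ to $M$ and trivializes the pull-back of $E$. This ball, with the pulled back metric and connection, will be called the \emph{chart at $p$}. It need not map injectively to $M$, but short paths starting at its center lift to it. The coefficients of the metric and of the connection are bounded with all their derivatives, uniformly in $p$. After a dilation by $\lambda\to\infty$, they converge smoothly on compact sets to the flat ones, again uniformly in $p$. We may thus assume that the exponential map of a chart, at any point of $\{|y|\le50r_0\}$, is injective on the ball of radius $20r_0$, with Jacobian between $1/2$ and $2$.

The maps $p\mapsto p\cdot g$, $g\in\EE$, commute with $G$ and preserve the Liouville measure of $F$. Since $G$ is unimodular, there is a unique measure $\mu$ on $N$ such that $\int_F\varphi=\int_N\int_G\varphi(\gamma p)\,d\gamma\,d\mu$ for $\varphi\in\maC_c(F)$, and these maps preserve it. Hence, for $w\ge0$ and $\varphi\ge0$,
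\begin{equation}\label{eq.liouville}
 \int_N\int_{\RR^n}w(y)\,\varphi(p\cdot y)\,dy\,d\mu(p)=\int_{\RR^n}w\,dy\ \int_N\varphi\,d\mu .
\end{equation}
This identity will replace the usual uniformly locally finite atlases. The image of $\mu$ on $X$ is also denoted $\mu$.

\begin{lemma}\label{lem.mean}
There is $C>0$ such that, for all $r\le r_0$, all $p\in N$ over $x\in X$, and all measurable $\varphi\ge0$ on $X$,
\[
 \mu(B(x,2r))\le C\mu(B(x,r))\quad\text{and}\quad
 \int_{|y|<r}\varphi(p\cdot y)\,dy\le\frac{Cr^n}{\mu(B(x,r))}\int_X\varphi\,d\mu .
\]
\end{lemma}

\begin{proof}
The integral $I_r(x):=\int_{|y|<r}\varphi(p\cdot y)dy$ depends only on $x$. If $d(x,x')<2r$, lift a short path from $x'$ to $x$ to a chart at $x'$. The exponential map at the endpoint embeds the $r$-ball of a chart at $x$ in the $3r$-ball of the chart at $x'$, compatibly with the maps to $X$. So $I_r(x)\le2I_{3r}(x')$. Integrating in $x'$ and using \eqref{eq.liouville}, we get $\mu(B(x,2r))I_r(x)\le Cr^n\int\varphi\,d\mu$. This gives the second inequality. The first one is the case $\varphi=\one_{B(x,r)}$.
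\end{proof}

\subsection{Pseudodifferential operators}\label{ssec.op}

Let $Y_1,\dots,Y_n$ be the standard horizontal vector fields on $F$, whose flows are $p\mapsto p\cdot te_a$. An operator of \emph{order $m$} and \emph{radius $r\le10r_0$} is one of the form
\begin{equation}\label{eq.op}
 Pu(p)=\int_{\RR^n}\kappa(p,y)\,u(p\cdot y)\,dy .
\end{equation}
Here $\kappa(p,\cdot)$ is a matrix valued distribution supported in $\{|y|\le r\}$, which is smooth and $G$-invariant in $p$ and satisfies $\kappa(pk,k^{-1}y)=k^{-1}\kappa(p,y)k$. We require that $a(p,\xi):=\int\kappa(p,y)e^{i\la y,\xi\ra}dy$ and each of its iterated derivatives along the $Y_a$ be bounded in $S^m_{1,0}(\RR^n)$, uniformly in $p$. We also require that, for $|\xi|\ge1$, $a$ differ from a homogeneous function $\sigma_m(P)$ by a symbol of the same kind of order $m-1$. The space $\psi^m(M;E_0,E_1)^G$ consists of the operators of order $m$ and radius $r_0$. If $M$ is compact, it contains every invariant classical operator of order $m$, up to a smoothing operator.

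Formula \eqref{eq.op} commutes with pull-back by local isometries. So $P$ lifts to each chart, where it is an ordinary pseudodifferential operator on $\{|y|<50r_0\}$ with symbol estimates independent of the chart. Conversely, a compatible family of such lifts, with kernels supported within distance $r$ of the diagonal, is of the form \eqref{eq.op}. The usual rules for products and principal symbols therefore hold as long as the radii add up to at most $10r_0$, which will always be the case.

Let $\maH:=L^2(N,\mu;V)^K$, and let $\maD\subset\maH$ be the space of smooth invariant sections with compact support in $X$. From now on all operators act on invariant sections, and we omit $\pi_\alpha$. Since $\mu$ is invariant, the adjoint of $P$ on $\maD$ has the kernel $\kappa(p\cdot y,-y)^*$, so it is the restriction of the formal adjoint. Operators of order zero are bounded on $\maH$: one integrates the $L^2$ estimate in the chart at $p$ with respect to $p$ and uses \eqref{eq.liouville}.

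Let $\Delta:=\nabla^*\nabla=-\sum Y_a^2$. The wave equation of $M$ has finite propagation speed, so it preserves $\maD$. Hence all powers of $\Delta$ are essentially self-adjoint on $\maD$ \cite{Chernoff}, and we define the Sobolev spaces $\maH^s=H^s(M;E)_\alpha$ using $(1+\Delta)^{s/2}$. Fix an even Schwartz function $\rho\ge0$ with $\rho(0)>0$, $\int\rho=1$, and $\supp\hat\rho\subset[-r_0,r_0]$. For $s\in\RR$ and $0<\epsilon\le1$, put
\[
 \Lambda_s:=\big(\la\cdot\ra^s*\rho\big)(\sqrt\Delta),\qquad \Lambda:=\Lambda_1,\qquad h_\epsilon:=\rho(\epsilon\sqrt\Delta)/\rho(0).
\]
The positive function $\la\cdot\ra^s*\rho$ is comparable to $\la\cdot\ra^s$, so $\Lambda_s:\maH^t\to\maH^{t-s}$ is an isomorphism. The operators $\Lambda_s$ and $h_\epsilon$ are superpositions of the $\cos(t\sqrt\Delta)$ with $|t|\le r_0$, so they can be computed in the charts. By the standard theory of functions of the Laplacian (\cite{CGT} and \cite[Chapter XII]{Taylor}), they have radius $r_0$, $\Lambda_s$ has order $s$ and principal symbol $|\xi|^s$, and $h_\epsilon$ has order $-\infty$. In particular, operators of order $m$ map $\maH^s$ to $\maH^{s-m}$. Lemma \ref{lem.mean} gives
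\begin{equation}\label{eq.smooth}
 |\nabla^lh_\epsilon u(x)|^2\le C_{l,\epsilon}\,\mu(B(x,r_0))^{-1}\|u\|^2 .
\end{equation}
Consequently $\one_Zh_\epsilon$ is compact on $\maH$ for every compact $Z\subset X$.

\subsection{Limit spaces and limit operators}\label{ssec.lim}

Let $\omega=(p_j,\lambda_j)$, let $x_j\in X$ be the image of $p_j$, and put $B_j(R):=B(x_j,R/\lambda_j)$ and $m_j:=\mu(B_j(1))$. As $X$ is a length space, Lemma \ref{lem.mean} implies
\begin{equation}\label{eq.vol}
 \mu(B_j(R))\le C_Rm_j\quad\text{and}\quad \mu(B(x,\epsilon/\lambda_j))\ge c_{R,\epsilon}\,m_j\ \text{ for }x\in B_j(R).
\end{equation}
So the balls of a given radius in the spaces $(N,d_{\lambda_j})$ are uniformly totally bounded, and closed balls in $N_\omega$ are compact. By the Jacobi equation, the map $(p,y)\mapsto p\cdot(y/\lambda)$ is Lipschitz for $d_\lambda$ on $\{|y|\le R\}$, uniformly in $\lambda$. Hence $q\cdot g$ is well defined and continuous on $N_\omega\times\EE$.

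A \emph{test sequence} is a sequence of functions $\varphi_j$ on $N$ that are supported over $B_j(R)$ for some $R$, uniformly bounded, and uniformly Lipschitz for $d_{\lambda_j}$. Its limit is the function $\varphi(\lim q_j):=\lim\varphi_j(q_j)$. These limits form an algebra that contains the truncated distance functions. By the Stone--Weierstrass theorem, they approximate every element of $\maC_c(N_\omega)$ uniformly, with supports in a fixed compact set.

Let $\maS_\omega$ be the space of sequences $u_j\in\maD$ that are supported in some $B_j(R)$ and satisfy $|\nabla^lu_j|\le C_l\lambda_j^l$ for all $l$. Let $\maD_\omega$ be the space of their limits. Averaging a $V$-valued test sequence over $K$, and then applying a radial mollifier of the form \eqref{eq.op} at the scale $\epsilon/\lambda_j$, produces an element of $\maS_\omega$. So $\maD_\omega$ is dense, in the same sense, in $\maC_c(N_\omega;V)^K$.

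The group $\EE$ acts on functions $U:\RR^n\to V$ by $((b,k)U)(y):=kU(k^{-1}(y-b))$.

\begin{lemma}\label{lem.tangent}
If $\omega$ is a tangent sequence, then $(q,g)\mapsto q\cdot g$ is a transitive action and $N_\omega\cong L_\omega\backslash\EE$. The formula $U(y):=u(o\cdot y)$ identifies the continuous $K$-equivariant functions $u:N_\omega\to V$ with the continuous $L_\omega$-invariant functions $U:\RR^n\to V$. Each bounded one is a bounded pointwise limit of elements of $\maD_\omega$.
\end{lemma}

\begin{proof}
The dilated charts converge to the flat one, whose frame bundle is $\EE$ and in which $p\cdot g$ is the group product. This gives $(q\cdot g)\cdot g'=q\cdot(gg')$. If $d_{\lambda_j}(p_j,q_j)<R$ and $j$ is large, lifting a path shows that $q_j=p_j\cdot(y_j/\lambda_j,k_j)$ with $|y_j|\le R$. So every bounded subset of $N_\omega$ is contained in the image of a compact subset of $\EE$, and $L_\omega\backslash\EE\to N_\omega$ is a homeomorphism. The other statements follow.
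\end{proof}

For the trivial group, the next lemma is essentially due to Fukaya \cite{Fukaya1,Fukaya2}.

\begin{lemma}\label{lem.infty}
Let $\omega$ be a sequence at infinity. There is a unique Radon measure $\mu_\omega$ on $N_\omega$ such that $\int\varphi\,d\mu_\omega=\lim m_j^{-1}\int\varphi_j\,d\mu$ for all test sequences. Moreover, $N_\omega$ is a smooth $K$-manifold, the maps $q\mapsto q\cdot te_a$ are the flows of smooth vector fields, $\mu_\omega$ is a smooth positive density, and $\maD_\omega=\maC_c^\infty(N_\omega;V)^K$.
\end{lemma}

\begin{proof}
If $\varphi\ge0$, then $\lim(\inf\varphi_j)\ge0$, as we see by evaluating at approximate minimum points. By \eqref{eq.vol}, our formula therefore defines a positive functional of $\varphi$, and hence a measure. This measure is invariant under the maps $q\mapsto q\cdot g$.

Call \emph{canonical} the vector fields $Y_a$ and those of the action of $K$. Let $\maO$ be the algebra of limits of the real test sequences whose derivatives of each order along the canonical fields are uniformly bounded. It is stable under the canonical flows. It is uniformly dense in $\maC_c(N_\omega;\RR)$, since test sequences can be mollified over $\EE$.

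Let $q=\lim q_j$. The charts at $q_j$ converge smoothly to a limit chart, whose frame bundle $F_\infty$ is an open subset of $\EE$. The map $\Phi:F_\infty\to N_\omega$, $\Phi(g)=q\cdot g$, intertwines the canonical flows, and it is open because paths lift. The functions $\varphi\circ\Phi$, $\varphi\in\maO$, are smooth. The span of their differentials is preserved by the canonical flows, which are locally transitive, so it has locally constant rank $d$. Choose $\varphi^1,\dots,\varphi^d\in\maO$ with independent differentials at $1\in F_\infty$. Near that point, every $\varphi\circ\Phi$ is a smooth function of the $\varphi^a\circ\Phi$. Since $\maO$ separates points, $(\varphi^1,\dots,\varphi^d)$ is a homeomorphism from a neighborhood of $q$ onto an open subset of $\RR^d$.

These maps form a smooth atlas for which $\Phi$ is a submersion. The canonical fields thus descend to smooth fields that span $TN_\omega$, and a nonzero measure invariant under them and under $K$ is a smooth positive density. Finally, $\maO$ is stable under smooth functions vanishing at $0$, so it contains cut-off functions as well as coordinates. Hence $\maO=\maC_c^\infty(N_\omega;\RR)$.
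\end{proof}

Let $\omega$ be a sequence at infinity. An operator $P$ of the form \eqref{eq.op} preserves $\maS_\omega$. If $u=\lim u_j$ and $q=\lim q_j$, the functions $y\mapsto u_j(q_j\cdot y)$ converge smoothly. So $\lim Pu_j=P_\omega u$, where
\begin{equation}\label{eq.limop}
 P_\omega u(q):=\int_{\RR^n}\kappa_\omega(q,y)\,u(q\cdot y)\,dy,\qquad \kappa_\omega(q,\cdot):=\lim\kappa(q_j,\cdot).
\end{equation}
This is the \emph{limit operator} of $P$. We let $\maH^s_\omega$ be the completion of $\maD_\omega$ for the norm $\lim m_j^{-1/2}\|u_j\|_{\maH^s}$, which is equivalent to $\|(\Lambda_s)_\omega u\|_{L^2(\mu_\omega)}$. For $s\in\NN$ its square is $\la(1+\Delta_\omega)^su,u\ra$. In particular, $\maH_\omega:=\maH^0_\omega=L^2(N_\omega,\mu_\omega;V)^K$, a space that may be zero. By construction, $P_\omega:\maH^s_\omega\to\maH^{s-m}_\omega$ is bounded.

\section{Tangent groups and the proof of the main theorem}

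Let $\mfA$ be the $C^*$-algebra of operators on $\maH$ generated by the operators of order zero and radius $3r_0$, and let
\[
 \mfJ:=\{T\in\mfA\mid \|T\,\one_{(\lambda,\infty)}(\Lambda)\|\to0\text{ as }\lambda\to\infty\}.
\]
If $A$ has order zero, then $[A,\Lambda]$ has order zero. Fourier inversion then gives
\begin{equation}\label{eq.comm}
 \|[A,\theta(\Lambda/\lambda)]\|\le C_{A,\theta}/\lambda,\qquad\theta\in\maC_c^\infty(\RR).
\end{equation}
So $[T,\theta(\Lambda/\lambda)]\to0$ for all $T\in\mfA$. Taking $\theta=1$ near $0$, we see that the closed left ideal $\mfJ$ is self-adjoint, and hence two-sided. It contains the elements of $\mfA$ that are compact or of order $-1$. It also contains the $h_\epsilon$, and $h_\epsilon J\to J$ in norm as $\epsilon\to0$, for all $J\in\mfJ$.

Let $\Sigma^\infty$ be the algebra of principal symbols of order zero and $\Sigma$ its completion in the supremum norm. The assignment $\sigma_0(A)\mapsto A+\mfJ$ is a $*$-morphism. It is contractive, because $(c^2-a^*a)^{1/2}\in\Sigma^\infty$ if $a\in\Sigma^\infty$ and $c>\sup|a|$. So it extends to a surjection
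\[
 \maR:\Sigma\to\mfA/\mfJ .
\]
Equation \eqref{eq.symb} defines a second $*$-morphism, $a\mapsto a^\alpha$, from $\Sigma$ to the $C^*$-product of the algebras $\End(V(L_\omega,\xi))$. Theorem \ref{thm.main} thus comes down to the following problem.

\begin{problem}\label{problem}
Determine $\ker\maR$. Then decide which of the elements of $\mfA$ that are invertible modulo $\mfJ$ are Fredholm.
\end{problem}

We shall see that $\maR$ and $a\mapsto a^\alpha$ have the same kernel. We begin with the flat model.

\subsection{Calculation on Euclidean space}

Let $L\subset\EE$ be a closed subgroup, let $K_L$ be the closure of its image in $K$, and let $K_L^0$ be the identity component of $K_L$. We shall use the following theorem of Auslander \cite[Theorem 8.24]{Rag}. \emph{Let $R$ be a closed, connected, solvable, normal subgroup of a Lie group, and let $H$ be a closed subgroup with solvable identity component. Then the closure of the image of $H$ modulo $R$ has solvable identity component.} It yields a structure result of Bieberbach type.

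\begin{lemma}\label{lem.structure}
After conjugating $L$ by a translation, there are a $K_L$-invariant orthogonal decomposition $\RR^n=W_0\oplus W_1\oplus W_2$, a normal torus $Z\subset K_L$, and a lattice $\Gamma\subset W_1$ such that:
\begin{enumerate}[(i)]
\item $W_0\subset L\subset(W_0\oplus W_1)\rtimes K_L$;
\item $K_L^0$ acts trivially on $W_1$;
\item for each $b\in\Gamma$ there is $z\in Z$ with $(b,z)\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0$ be the identity component of $L\cap\RR^n$. It is $K_L$-invariant, and $L$ is the semidirect product of $W_0$ and $L\cap(W_0^\perp\rtimes K_L)$. So we may assume that $W_0=0$, that is, that $L\cap\RR^n$ is discrete. The Lie algebra of $L$ then embeds in that of $K$, so it is the sum of its center and of a compact semisimple ideal. This ideal integrates to a compact, connected, normal subgroup $S\subset L$. The centralizer $H$ of $S$ in $L$ has abelian identity component, and $SH$ has finite index in $L$ because $\operatorname{Out}(S)$ is finite. By Auslander's theorem, we may replace $H$ with a subgroup of finite index whose image in $K$ is a dense subgroup of a torus $Z$.

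The commutators of $H$ lie in $L\cap\RR^n$. This discrete group is $Z$-invariant, so it is contained in the subspace $W$ of $Z$-fixed vectors. Hence $H$ acts on $\RR^n/W$ by commuting affine maps. By density, the linear part of one of them has no nonzero fixed vector. The unique fixed point of that map is fixed by $SH$. So $SH$ preserves an affine subspace parallel to $W$. The compact group $S$ fixes a point of it, which we take as the origin.

Now $S\subset K$ and $H\subset W\times Z$. Thus $K_L^0=SZ$, and $Z$, being the identity component of the center of $K_L^0$, is normal in $K_L$. The translation parts of the elements of $SH$ form a subgroup of $W$, which is fixed by $S$ since $S$ commutes with $H$. Let $W_1$ be the span of this subgroup, and let $\Gamma$ be a lattice of $W_1$ contained in it. Then (ii) and (iii) hold.

The orbit $L\cdot0$ is at finite Hausdorff distance from $W_1$. It follows that $K_L$ preserves $W_1$, and that $L$ acts on $\RR^n/W_1\cong W_2:=W_1^\perp$ with a bounded orbit, hence with a fixed point. Moving the origin to that point gives (i). It does not affect (iii), because the elements $(b,z)$ act linearly on $W_2$ and fix the point.
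\end{proof}

Let $\beta:\RR^n\to\End(V)$ be homogeneous of degree one and smooth away from $0$. For $\phi\in\maC_c^\infty(\RR^n;V)$ we have $\beta(D)^*\phi=O(\la y\ra^{-n-1})$. By duality, $\beta(D)$ is a continuous map from $L^1(\la y\ra^{-n-1}dy)$ to distributions.

\begin{proposition}\label{prop.flat}
Assume that $\beta(k\xi)=k\beta(\xi)k^{-1}$ for $k\in K_L$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\beta(\xi)$ vanishes on $V(L,\xi)$ for all $\xi\ne0$;
\item $\beta(D)U=0$ for all continuous $L$-invariant $U\in L^1(\la y\ra^{-n-1}dy)$;
\item $\beta(D)U=0$ for all bounded, continuous, $L$-invariant $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugating $L$ by a translation changes neither the spaces $V(L,\xi)$ nor the three statements, so we may use Lemma \ref{lem.structure}. Note that $(b,k)\in\EE$ sends the plane wave $ve^{i\la\xi,y\ra}$ to $e^{-i\la k\xi,b\ra}kv\,e^{i\la k\xi,y\ra}$. Clearly (ii) implies (iii).

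(i) $\Rightarrow$ (ii). The function $U$ is invariant under $W_0$. For a character $\chi$ of $Z$, let $U_\chi:=\int_Z\chi(z)^{-1}zU\,dz$. The elements $(b,z)$ of Lemma \ref{lem.structure}(iii) commute with $Z$, so they fix $U_\chi$. Hence $\Gamma$ acts on $U_\chi$ by a unitary character, and $U_\chi$ has a Fourier series in the variable of $W_1$. Its terms are of the form
\[
 U_{\chi,\eta}(y)=e^{i\la\eta,y\ra}w_{\chi,\eta}(y_2),\qquad\eta\in W_1,
\]
where $y_2$ is the component of $y$ in $W_2$. They are the components of $U$ under the abelian group $W_1\times Z$. They are obtained by averaging over compact subsets of this group, which commutes with $\beta(D)$. So they are continuous, they belong to $L^1(\la y\ra^{-n-1}dy)$, and it is enough to show that $\beta(D)$ annihilates each of them.

By Lemma \ref{lem.structure}, $L$ normalizes $W_1\times Z$ modulo $W_0$, and it permutes the pairs $(\chi,\eta)$ through the finite group $K_L/K_L^0$. The sum of the $U_{\chi,\eta}$ over one orbit is therefore $L$-invariant, and we may assume that $U$ is such a finite sum. Multiplication by a radial cut-off in $y_2$ and convolution with a radial mollifier in $y_2$ commute with $L$ and approximate the identity. So we may also assume that $w_{\chi,\eta}\in\maC_c^\infty(W_2;V)$. Then
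\[
 U(y)=\int_{O+W_2}v(\xi)e^{i\la\xi,y\ra}d\xi,
\]
where $O\subset W_1$ is finite and $K_L$-invariant and $v$ is a Schwartz function. The invariance of $U$ reads $v(k\xi)=e^{-i\la k\xi,b\ra}kv(\xi)$ for $(b,k)\in L$. As $v$ is continuous, this shows that $v(\xi)\in V(L,\xi)$. Hence $\beta v=0$ and $\beta(D)U=0$.

(iii) $\Rightarrow$ (i). Let $0\ne v\in V(L,\xi)$. Since $W_0\subset L$, we have $\xi\perp W_0$. The group $L$ acts on $K_L\xi\times V$ by $(\zeta,v')\mapsto(k\zeta,e^{-i\la k\zeta,b\ra}kv')$. The phase depends only on the component of $k\zeta$ in $W_1$, which takes a finite number $d$ of values. So the action factors through the compact group $U(1)^d\rtimes K_L$. The closure $\widetilde L$ of the image of $L$ in this group is transitive on $K_L\xi$, and \eqref{eq.V} says that the stabilizer of $\xi$ in $\widetilde L$ fixes $(\xi,v)$. The orbit of $(\xi,v)$ is thus the graph of a continuous function $v(\cdot)$ on $K_L\xi$. The function
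\[
 U(y):=\int_{K_L\xi}v(\zeta)e^{i\la\zeta,y\ra}d\zeta
\]
is bounded, continuous, and $L$-invariant, and $\beta(D)U=0$ gives $\beta(\xi)v=0$.
\end{proof}

\subsection{Calculation at high frequency}

If $\omega=(p_j,\lambda_j)$ is a tangent sequence and $u_j$ are invariant sections, their \emph{blow-ups} are the functions $U_j(y):=u_j(p_j\cdot(y/\lambda_j))$ on $\RR^n$. Convergence of blow-ups is understood along the ultrafilter. Let $w(y):=\la y\ra^{-n-1/2}$.

\begin{lemma}\label{lem.blow}
Let $B$ have order one and let $\beta:=\lim\sigma_1(B)(p_j,\cdot)$. Assume that the $u_j$ are smooth, that $\int w|U_j|$ is bounded, and that $U_j\to U$ locally uniformly. Then the blow-ups $U_j'$ of $\lambda_j^{-1}Bu_j$ converge to $\beta(D)U$ as distributions.
\end{lemma}

\begin{proof}
Let $c_j(y,\xi)$ be the full symbol of the adjoint, for the Lebesgue measure, of the lift of $B$ to the chart at $p_j$, cut off outside $\{|y|<30r_0\}$. For $\phi\in\maC_c^\infty(\RR^n;V)$ and $j$ large, we have $\la U_j',\phi\ra=\la U_j,\phi_j\ra$, where
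\[
 \phi_j(y)=(2\pi)^{-n}\int e^{i\la y,\xi\ra}\lambda_j^{-1}c_j(y/\lambda_j,\lambda_j\xi)\,\hat\phi(\xi)\,d\xi .
\]
The symbol estimates give
\[
 |\lambda_j^{-1}c_j(y/\lambda_j,\lambda_j\xi)-\sigma_1(B)(p_j,\xi)^*|\le C\la y\ra\la\xi\ra/\lambda_j ,
\]
so $\phi_j\to\beta(D)^*\phi$ locally uniformly. The kernel of an operator of order one is $O(|y-y'|^{-n-1})$ off the diagonal, and this bound is invariant under our rescaling. Hence $|\phi_j(y)|\le C\la y\ra^{-n-1}$. The region $|y|>R$ thus contributes $O(R^{-1/2})$ to $\la U_j,\phi_j\ra$, uniformly in $j$, and the result follows.
\end{proof}

The next theorem settles the first half of Problem \ref{problem}. It does not use property~A.

\begin{theorem}\label{thm.symb}
We have $\|\maR(a)\|=\|a^\alpha\|$ for all $a\in\Sigma$. Consequently, the $\alpha$-principal symbol extends to a $*$-morphism $\sigma^\alpha$ on $\mfA$ whose kernel is $\mfJ$.
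\end{theorem}

\begin{proof}
It is enough to prove that, for $f\in\Sigma^\infty$, $\maR(f)=0$ is equivalent to $f^\alpha=0$. Indeed, taking $f=\theta(a^*a)$ with $\theta$ smooth and $a\in\Sigma^\infty$ then shows that $\maR(a^*a)$ and $(a^*a)^\alpha$ have the same spectrum. Let $Q$ be an operator of order zero and radius $r_0$ with principal symbol $f$. We shall apply Lemma \ref{lem.blow} to $B:=Q\Lambda$, for which $\beta(\xi)=|\xi|\lim f(p_j,\xi)$. Since $f(\cdot,\xi)$ is Lipschitz for $d_1\le d_{\lambda_j}$, we have $\lim f(p_jk,\xi)=\lim f(p_j,\xi)$ for $(b,k)\in L_\omega$. So $\beta$ is equivariant, as required in Proposition \ref{prop.flat}.

\smallskip
\emph{Assume that $Q\in\mfJ$.} Let $\omega$ be a tangent sequence and $(u_j)\in\maS_\omega$. By \eqref{eq.vol}, $\|u_j\|+\lambda_j^{-1}\|\Lambda u_j\|\le Cm_j^{1/2}$. For every $t>0$,
\[
 \|Q\Lambda u_j\|\le\|Q\one_{(t,\infty)}(\Lambda)\|\,\|\Lambda u_j\|+t\|Q\|\,\|u_j\| .
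\]
Hence $\|\lambda_j^{-1}Bu_j\|^2=o(m_j)$. By Lemma \ref{lem.mean} with $r=R/\lambda_j$, the blow-ups of $\lambda_j^{-1}Bu_j$ tend to $0$ in $L^2_{\rm loc}$. Lemma \ref{lem.blow} now shows that $\beta(D)$ annihilates $\maD_\omega$. By Lemma \ref{lem.tangent} it annihilates all bounded, continuous, $L_\omega$-invariant functions. Proposition \ref{prop.flat} gives $f^\alpha=0$.

\smallskip
\emph{Assume that $Q\notin\mfJ$.} Choose a real $\theta\in\maC_c^\infty((1/2,2))$ with $\sum_{l\in\ZZ}\theta(2^{-l}t)^2=1$ for $t>0$, and let $\theta_l:=\theta(2^{-l}\Lambda)$. We write $Q\theta_l^2=\theta_lQ\theta_l+[Q,\theta_l]\theta_l$. The operators $\theta_lQ\theta_l$ with $l$ of a given parity act on orthogonal subspaces, so \eqref{eq.comm} gives
\[
 \Big\|Q\sum_{l\ge l_0}\theta_l^2\Big\|\le2\sup_{l\ge l_0}\|Q\theta_l\|+C2^{-l_0}.
\]
Therefore $\|Q\theta_l\|$ does not tend to $0$. So there are $c>0$, numbers $\lambda_j\to\infty$, and nonzero $u_j$ in the range of $\one_{[\lambda_j/2,2\lambda_j]}(\Lambda)$ such that $u_j':=\lambda_j^{-1}Bu_j$ satisfies $\|u_j'\|\ge c\|u_j\|$. These sections are smooth. Let
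\[
 e_j:=\sum_{l=0}^{n+1}\Big(|(\lambda_j^{-2}\Delta)^lu_j|^2+|(\lambda_j^{-2}\Delta)^lu_j'|^2\Big).
\]
Since $Q$ is bounded on each $\maH^s$, we have $\int e_j\,d\mu\le C\|u_j'\|^2$. By \eqref{eq.liouville}, there is $p_j\in N$ with $u_j'(p_j)\neq0$ and
\[
 \int_{\RR^n}w(y)\,e_j(p_j\cdot(y/\lambda_j))\,dy\le C'|u_j'(p_j)|^2,
\]
where $C'$ does not depend on $j$. We normalize $u_j$ so that $|u_j'(p_j)|=1$, and we let $\omega:=(p_j,\lambda_j)$.

By interior elliptic estimates in the dilated charts, the blow-ups $U_j$ and $U_j'$ are bounded in $\maC^1$ on each ball, for $j$ large. So they converge locally uniformly to functions $U$ and $U'$, with $|U'(0)|=1$. The same bounds show that the $u_j$ are uniformly Lipschitz for $d_{\lambda_j}$ over each $B_j(R)$. Hence they define a continuous function on $N_\omega$, and $U$ is $L_\omega$-invariant. Finally, $\int w|U_j|$ is bounded, by the Cauchy--Schwarz inequality. So $\int w|U|<\infty$, and Lemma \ref{lem.blow} gives $\beta(D)U=U'\ne0$. By Proposition \ref{prop.flat}, $f^\alpha\ne0$.
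\end{proof}

\subsection{Calculation at infinity}\label{ssec.inf}

Let $\omega$ be a sequence at infinity. In the Hilbert space ultrapower of $\maH$, consider the classes of the bounded sequences $(u_j)$ with $\supp u_j\subset B_j(R)$ for some $R$, and let $\widehat\maH_\omega$ be their closure. The algebra $\mfA$ acts on $\widehat\maH_\omega$, because its generators enlarge supports by a bounded amount. Its compact elements act by zero, because such sequences tend weakly to $0$. By Lemma \ref{lem.infty}, the map $\lim u_j\mapsto(m_j^{-1/2}u_j)$ extends from $\maD_\omega$ to an isometric embedding $\maH_\omega\subset\widehat\maH_\omega$.

\begin{lemma}\label{lem.low}
The space $\maH_\omega$ is the closure of $\mfJ\widehat\maH_\omega$. Hence it is invariant under $\mfA$, and $\mfJ$ vanishes on its orthogonal complement.
\end{lemma}

\begin{proof}
If $(u_j)\in\maS_\omega$, then $\|(1-h_\epsilon)u_j\|\le C\epsilon\|\nabla u_j\|\le C'\epsilon m_j^{1/2}$. This gives one inclusion. Conversely, let $(u_j)$ be bounded in $\maH$, with $\supp u_j\subset B_j(R)$. Then $(m_j^{1/2}h_\epsilon u_j)\in\maS_\omega$, by \eqref{eq.smooth} and \eqref{eq.vol}. So $h_\epsilon\widehat\maH_\omega\subset\maH_\omega$, and we recall that $h_\epsilon J\to J$ for $J\in\mfJ$.
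\end{proof}

We obtain a representation $T\mapsto T_\omega$ of $\mfA$ on $\maH_\omega$. On operators of order zero it is given by \eqref{eq.limop}. Property A enters only through the following lemma.

\begin{lemma}\label{lem.loc}
Assume that $X$ has property A, and let $T\in\mfA$ and $\delta>0$. There is $R$ with the following property. For every unit vector $u\in\maH$, there is a unit vector $u'$ with $\supp u'\subset\supp u$, $\operatorname{diam}\supp u'\le R$, and $\|Tu'\|\le\|Tu\|+\delta$.
\end{lemma}

\begin{proof}
Let $\varphi_i$ be as in \eqref{eq.A}, let $\Psi:\maH\to\ell^2\otimes\maH$ be the isometry $\Psi u:=(\varphi_iu)_i$, and put $\nu(T):=\|(1\otimes T)\Psi-\Psi T\|$. If $A$ has order zero, its kernel is $O(|y|^{-n})$ for $y\ne0$, and the commutator with the Lipschitz function $\varphi_i$ is the convergent integral
\[
 [A,\varphi_i]u(p)=\int_{y\neq0}\kappa(p,y)\big(\varphi_i(p\cdot y)-\varphi_i(p)\big)u(p\cdot y)\,dy .
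\]
Minkowski's inequality and the invariance of $\mu$ give $\nu(A)\le C_A\epsilon$. Moreover, $\nu(TT')\le\|T\|\nu(T')+\nu(T)\|T'\|$ and $\nu(T)\le2\|T\|$. So, for our given $T\in\mfA$, we have $\nu(T)\le\delta$ if $\epsilon$ is small. Then
\[
 \sum_i\|T\varphi_iu\|^2\le(\|Tu\|+\delta)^2\sum_i\|\varphi_iu\|^2,
\]
and we can take for $u'$ a multiple of one of the $\varphi_iu$.
\end{proof}

We can now settle the second half of Problem \ref{problem}.

\begin{theorem}\label{thm.alg}
Let $T\in\mfA$. If $T$ is Fredholm, then $\sigma^\alpha(T)$ is invertible, and so is $T_\omega$ for every sequence at infinity $\omega$. The converse holds if $X$ has property A.
\end{theorem}

\begin{proof}
A Fredholm element of $\mfA$ is invertible modulo the compact elements of $\mfA$. These are annihilated by $\sigma^\alpha$ and by the representations $T\mapsto T_\omega$. This proves the first statement.

For the converse we may assume that $T$ is self-adjoint, by considering $T^*T$ and $TT^*$. By Theorem \ref{thm.symb}, there are $S\in\mfA$ and $J\in\mfJ$ with $ST=1-J$. By Lemma \ref{lem.low}, $T$ is invertible on $\widehat\maH_\omega\ominus\maH_\omega$. It is therefore invertible on all of $\widehat\maH_\omega$, for every $\omega$.

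Suppose that $T$ is not Fredholm. Then there are unit vectors $u_j$ tending weakly to $0$ such that $Tu_j\to0$. For $Z\subset X$ compact, $\one_ZJ$ is the norm limit of the compact operators $\one_Zh_\epsilon J$. So $\one_Zu_j=\one_ZSTu_j+\one_ZJu_j\to0$. After a truncation, we may thus assume that the supports of the $u_j$ leave every compact set.

Let $R_l$ be given by Lemma \ref{lem.loc} for $\delta=2^{-l}$. Starting from $u_j$, we apply the lemma successively with $l=j,j-1,\dots,1$. We obtain unit vectors $u_j^{(l)}$, $1\le l\le j$, such that
\[
 \supp u_j^{(1)}\subset\dots\subset\supp u_j^{(j)}\subset\supp u_j,
\]
$\operatorname{diam}\supp u_j^{(l)}\le R_l$, and $\|Tu_j^{(l)}\|\le\|Tu_j\|+2^{1-l}$. Choose $p_j$ over $\supp u_j^{(1)}$. Then $\omega:=(p_j,1)$ is a sequence at infinity. For each $l$, the sequence $(u_j^{(l)})_{j\ge l}$ defines a unit vector $u^{(l)}\in\widehat\maH_\omega$ with $\|Tu^{(l)}\|\le2^{1-l}$. This contradicts the invertibility of $T$ on $\widehat\maH_\omega$.
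\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The operator $A:=\Lambda_{s-m}P\Lambda_{-s}$ has order zero and radius $3r_0$. It has the same $\alpha$-principal symbol as $P$, and it is Fredholm exactly when $\pi_\alpha(P)$ is.

For each $t$, the map $(\Lambda_t)_\omega:\maH^t_\omega\to\maH_\omega$ is bounded below by definition. It is onto, since $\Lambda_t\Lambda_{-t}$ is invertible in $\mfA$. So it is an isomorphism, and so is $(\Lambda_{-t})_\omega:\maH_\omega\to\maH^t_\omega$. Hence $A_\omega$ is invertible exactly when $P_\omega$ is. It remains to apply Theorem \ref{thm.alg} to
$T=\left(\begin{smallmatrix}0&A^*\\A&0\end{smallmatrix}\right)$, acting on sections of $E_0\oplus E_1$.
\end{proof}

\section{Particular cases and examples}

\subsection{The ellipticity condition}

Let $S^*_GM$ be the set of unit covectors conormal to the orbits, and let $G_\xi$ be the stabilizer of $\xi$. Recall that $\alpha^*$ has been absorbed in $E$.

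\begin{proposition}\label{prop.compact}
If $G$ is trivial, $\alpha$-ellipticity is uniform ellipticity. If $M/G$ is compact, then $P$ is $\alpha$-elliptic exactly when the maps
\[
 \sigma_m(P)(\xi):E_{0,x}^{G_\xi}\to E_{1,x}^{G_\xi},\qquad \xi\in(S^*_GM)_x,\ x\in M,
\]
are invertible with uniformly bounded inverses.
\end{proposition}

\begin{proof}
Let $p\in F$ lie over $x\in M$. By means of $p$, identify $T_x(Gx)$ with a subspace $W\subset\RR^n$, and let $H\subset K$ be the image of $G_x$. If $p_j=p$ for all $j$, the slice theorem gives $L_\omega=W\rtimes H$. So $V(L_\omega,\xi)$ is $V^{H_\xi}$ if $\xi\perp W$, and is zero otherwise. This proves the first statement and the necessity in the second.

For the sufficiency, as in the proof of Theorem \ref{thm.symb}, it is enough to show that $f^\alpha=0$ if $f\in\Sigma^\infty$ vanishes on all the spaces $E_x^{G_\xi}$, $\xi\in S^*_GM$. Let $\omega$ be any tangent sequence. Since $N$ is compact, we may choose representatives $p_j\in F$ that converge to some $p$. We may also assume that their base points are points $y_j\in W^\perp$ of the chart at $p$, with $\lim y_j=0$. Let $(u_j)\in\maS_\omega$ have limit $U$, and put
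\[
 \widetilde U_j(y):=u_j\big(p\cdot(y_j+y^\perp/\lambda_j)\big),
\]
where $y^\perp$ is the component of $y$ in $W^\perp$. These functions are uniformly bounded, and each is a translate of a $(W\rtimes H)$-invariant function. By Proposition \ref{prop.flat}, they are annihilated by $\beta(D)$, where $\beta(\xi)=|\xi|f(p,\xi)$.

There is a Killing field of $G$ with value $y-y^\perp$ at $x$. Its flow at time $1/\lambda_j$ shows that the $d_{\lambda_j}$-distance from $p\cdot(y_j+y^\perp/\lambda_j)$ to $p_j\cdot(y/\lambda_j)$ has limit $0$. So $\widetilde U_j\to U$ locally uniformly, and $\beta(D)U=0$. Lemma \ref{lem.tangent} and Proposition \ref{prop.flat} complete the proof.
\end{proof}

For compact $M$ and $G$, this is the criterion of \cite{BCN}, in the form given by the density theorem of that paper. Before the promised example, we describe when condition (ii) of Theorem \ref{thm.main} is void. For spinors on hyperbolic manifolds of finite volume, compare \cite{Bar}.

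\begin{proposition}\label{prop.rellich}
The inclusion $\maH^1\subset\maH$ is compact if, and only if, $\maH_\omega=0$ for all sequences at infinity $\omega$. Property A is not needed here.
\end{proposition}

\begin{proof}
The inclusion is compact exactly when all the $h_\epsilon$ are. If they are, then $\maH_\omega=0$ by Lemma \ref{lem.low}. If all $\maH_\omega$ vanish, the same lemma gives $\|h_\epsilon\one_{B(x,1)}\|\to0$ as $x\to\infty$. Partition $X$ into sets contained in the unit balls around the points of a net. Their $r_0$-neighborhoods have bounded overlap, by Lemma \ref{lem.mean}. So $\|h_\epsilon\one_{X\smallsetminus Z}\|\to0$ as the compact set $Z$ increases, and $h_\epsilon$ is compact.
\end{proof}

\begin{example}\label{ex.cusp}
Let $M=\RR\times(\RR/2\pi\ZZ)^2$, with the metric $dt^2+(\cosh t)^{-2}(d\theta_1^2+d\theta_2^2)$. It has bounded curvature and two cusps. Let $G=S^1$ rotate $\theta_1$, and choose $\alpha$ so that the isotypical component consists of the functions $e^{i\theta_1}u(t,\theta_2)$. On this component $|\nabla u|\ge(\cosh t)|u|$. So $\maH^1\subset\maH$ is compact, and all the spaces $\maH_\omega$ vanish.

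We use the orthonormal frame $(\partial_t,\cosh t\,\partial_{\theta_1},\cosh t\,\partial_{\theta_2})$, with dual variables $\xi=(\tau,\xi_1,\xi_2)$. A tangent group depends only on $c:=\lim\lambda_j/\cosh t_j$.
\begin{itemize}
\item If $c=\infty$, it is the group of translations along the orbit, and $V(L_\omega,\xi)\ne0$ exactly when $\xi_1=0$.
\item If $c=0$, it contains the scalars $U(1)$, and $V(L_\omega,\xi)=0$.
\item Otherwise it consists of the translations by $(0,b_1,b_2)$, with $b_1\in\RR$ and $b_2\in2\pi c\ZZ$, combined with the scalar $e^{ib_1/c}$. Then $V(L_\omega,\xi)\ne0$ exactly when $c\xi_1=1$ and $c\xi_2\in\ZZ$.
\end{itemize}
The symbol must therefore be uniformly invertible not only on the conormal plane $\{\xi_1=0\}$, but also in the directions $(\tau,1,l)$, $l\in\ZZ$. For $\beta\in\RR$, the operator
\[
 P_\beta:=\partial_t+i\cosh t\,(\partial_{\theta_2}-\beta\,\partial_{\theta_1})
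\]
has principal symbol $i\tau-(\xi_2-\beta\xi_1)$, which has modulus one on $S^*_GM$. By Theorem \ref{thm.main}, $\pi_\alpha(P_\beta)$ is Fredholm exactly when $\beta\notin\ZZ$.
\end{example}

\subsection{Essential spectra}

Let now $E_0=E_1$ and $m\ge1$. We let $\spec_{\rm ess}(P)$ be the set of $z$ for which $P-z:\maH^m\to\maH$ is not Fredholm, and $\spec(P_\omega)$ the set of $z$ for which $P_\omega-z:\maH^m_\omega\to\maH_\omega$ is not invertible.

\begin{corollary}\label{cor.ess}
If $M/G$ has property A and $P$ is $\alpha$-elliptic, then
\[
 \spec_{\rm ess}(P)=\bigcup_\omega\spec(P_\omega),
\]
where $\omega$ runs over the sequences at infinity. In particular, let $M=\bigsqcup M_j$ be a disjoint union of closed manifolds, with bounded curvature and property A, let $G$ be trivial, and let $P=\bigoplus P_j$ be uniformly elliptic and self-adjoint. Then $\liminf_j\operatorname{dist}(z,\spec(P_j))=0$ exactly when $z\in\spec(P_\omega)$ for some $\omega$.
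\end{corollary}

\begin{proof}
Apply Theorem \ref{thm.main} to $P-z$. In the second statement each $P_j$ has discrete spectrum, so the condition on $z$ says that $z\in\spec_{\rm ess}(P)$.
\end{proof}

Property A is automatic if the $M_j$ are connected and have bounded diameter. This is the setting in which Fukaya \cite{Fukaya1} and Lott \cite{Lott2} proved the convergence of the individual eigenvalues of Laplace and Dirac type operators.

\begin{corollary}\label{cor.chab}
Assume that $M$ is connected, and that a Lie group $\mathcal G$ acts properly and transitively on it, preserving the bundles, their metrics and connections, and the kernel of an elliptic operator $P$. Let $\Gamma\subset\mathcal G$ be a discrete subgroup such that $M/\Gamma$ has property A. For a closed unimodular subgroup $H\subset\mathcal G$, let $P^H$ denote $P$ acting on $H$-invariant sections. Then
\[
 \spec_{\rm ess}(P^\Gamma)=\bigcup_H\spec(P^H),
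\]
where $H$ runs over the Chabauty limits of the sequences $g_j^{-1}\Gamma g_j$ such that $\Gamma g_j\to\infty$ in $\Gamma\backslash\mathcal G$. These limits are unimodular.
\end{corollary}

\begin{proof}
Write $p_j=g_jp_j'$, with $p_j'$ in a fixed fiber of $F$, and let $H:=\lim\Gamma_j$, where $\Gamma_j:=g_j^{-1}\Gamma g_j$. Then $(F/\Gamma,p_j)\cong(F/\Gamma_j,p_j')$, and by properness $N_\omega=F/H$. For suitable $c_j>0$, the counting measures of the $\Gamma_j$, multiplied by $c_j$, converge to a Haar measure of $H$ \cite[Chapter VIII, \S5]{Bourbaki}. This measure is invariant under inversion, so $H$ is unimodular.

For $\varphi\in\maC_c^\infty(F)$, the functions $c_j\sum_{\gamma\in\Gamma_j}\varphi\circ\gamma$ form a test sequence with integrals $c_j\int_F\varphi$ and with limit $\int_H\varphi\circ h\,dh$. So $\mu_\omega$ is a multiple of the quotient measure of $F/H$. The kernels of $P$ and of $\Lambda_s$ are $\mathcal G$-invariant, so $P_\omega=P^H$, with the same Sobolev spaces. Now apply Corollary \ref{cor.ess}.
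\end{proof}

The groups $H$ are in general neither discrete nor compact. So general Lie groups occur even if one is only interested in manifolds $M/\Gamma$.

\begin{remark}\label{rem.A}
Let $M$ be a disjoint union of closed hyperbolic surfaces whose injectivity radii tend to infinity. Every limit operator of $\Delta$ is the Laplacian of the hyperbolic plane, which is invertible. Yet $\Delta$ has an infinite dimensional kernel. So property A cannot be dropped from Theorem \ref{thm.main}. See \cite{SW} for its necessity in the discrete setting.
\end{remark}

\begin{remark}
The hypothesis of bounded curvature is less restrictive than it may seem.

First, Theorem \ref{thm.alg} covers norm limits of operators of the calculus, with symbols and limit operators defined by continuity. Suppose that the complete metric $g$ only has bounded sectional curvature. Its Ricci flow $g(t)$, $0<t\le t_0$, has bounded curvature in our sense \cite{Shi}, and it is $G$-invariant by uniqueness \cite{CZ}. Shi's estimates also show that each $g(t)$ has bounded derivatives with respect to $g(t_0)$, that $g(t)-g=O(t)$, and that the connections differ by $O(\sqrt t)$. So the operator $d+d^*$ of $g$ is a norm limit of first order operators in the calculus of $g(t_0)$, and the criterion applies to it.

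Second, suppose that the curvature $R$ of $g$ satisfies $\nabla^lR=O(\varrho^{-2-l})$ for all $l\ge0$, where $\varrho\ge1$ is an invariant function with $\nabla^l\varrho=O(\varrho^{1-l})$ for $l\ge1$. This is the case for ALF and ALC ends, for instance. Then $\varrho^{-2}g$ is complete, has bounded curvature, and is in general collapsed. The operators $\varrho^{2-\delta}\Delta_g\varrho^\delta$ belong to its calculus. So Theorem \ref{thm.main} also gives Fredholm conditions in the weighted Sobolev spaces of such manifolds.
\end{remark}

\end{document}
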